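\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the duality conditions for the structure codes
of framed vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

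\begin{abstract}
  In this paper, we give a short proof of the theorem of Lam and Yamauchi
  on the structure codes $(C,D)$ of a framed vertex operator algebra (VOA):
  for each non-zero $\alpha\in D$, the part of $C$ supported on $\alpha$
  contains a doubly even self-dual code.
  The proof is a computation with the locality of a single vertex operator,
  which shows that a certain binomial series is a polynomial.
  It needs no representation theory of code VOAs, no conformal blocks and
  no tensor categories.
\end{abstract}

\tableofcontents

\section{Introduction}

A simple vertex operator algebra (VOA) is called framed when its conformal
vector splits into $n$ mutually orthogonal pieces, each generating a copy of
the Virasoro VOA $L(\hf,0)$.
The motivating example is the moonshine VOA $V^\natural$ of \cite{FLM}, in which
Dong, Mason and Zhu found such a splitting with $n=48$ \cite{DMZ}.
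The general theory is due to Dong, Griess and H\"ohn \cite{DGH} and to
Miyamoto \cite{M}.

The decomposition of a framed VOA $V$ over $L(\hf,0)^{\otimes n}$ yields two
binary linear codes $C,D\subset \Z_2^n$, called the structure codes.
The code $D$ records where the highest weight $1/16$ occurs, and it grades $V$ as
$V=\oplus_{\alpha\in D}V^\alpha$.
The code $C$ records where the highest weight $1/2$ occurs in the subalgebra
$V^0$, which is known as a code VOA.
The main theorem of Lam and Yamauchi \cite[Theorem 5.5]{LY} asserts the
following.
\begin{enumerate}
  \item[(1)] If $0\ne\alpha\in D$, then
  $C_\alpha=\{\gamma\in C\mid \supp(\gamma)\subset\supp(\alpha)\}$
  has a doubly even subcode that is self-dual with respect to $\alpha$.
  \item[(2)] All weights in $C$ are even, all weights in $D$ are multiples of $8$,
  and $D\subset C\subset D^\perp$.
\end{enumerate}
Except for the inclusion $D\subset C$, which follows from (1), assertion (2) is
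elementary and appears in \cite{DGH}.
Assertion (1) is the substantial one.
From it Lam and Yamauchi deduced that $V$ is a simple current extension of $V^0$,
and their work underlies the study of holomorphic framed VOAs of central charge
$24$ by means of triply even codes (cf.\ \cite{LS}).

The proof of (1) in \cite{LY} starts from the classification of irreducible
modules over code VOAs and determines their duals and fusion rules.
It then constructs extensions with the help of Huang's associativity theorem
\cite{H}, and ends by deriving a contradiction from an auxiliary VOA.
Later work offers a shorter route, since the simple current property is now
a special case of general theorems on orbifolds \cite{CKLR,Mc}.
Those theorems rest on the tensor category theory of Huang and Lepowsky, however.
To pass from them to (1), one still needs the modules of code VOAs, together with
a separate argument for the doubly even property
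(cf.\ \cite[Corollary 4.16 and Lemma 5.2]{LY}).
In another direction, Moriwaki \cite{Mo} has described framed VOAs by finite
dimensional algebras, after computing the Ising conformal blocks and their
connection matrices.

The purpose of this paper is to prove (1) and (2) without any of these tools.
This is done in Theorem \ref{thm:main}.
By linear algebra, (1) amounts to the congruence
\begin{equation}\label{eq:cong}
  \wt(\alpha\cdot\xi)\equiv 0 \pmod 4
  \qquad\text{for all } \alpha\in D \text{ and } \xi\in C^\perp ,
\end{equation}
where $\alpha\cdot\xi$ is the coordinatewise product.
To prove \eqref{eq:cong}, we let $e$ be the part of the conformal vector indexed
by $\xi$, and take a suitable lowest weight vector $u$ of $V^\alpha$.
Its weight $h$ with respect to $e$ lies in $\wt(\alpha\cdot\xi)/16+\hf\Z$,
whereas all $e$-weights of $V^0$ are integers.
We shall see in Proposition \ref{prop:key} that the locality of $Y(u,z)$ with
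itself then forces the binomial series $(1+t/z)^{4h}$ to terminate.
Hence $4h$ is an integer, and this is \eqref{eq:cong}.
Besides the axioms of a VOA, we use only the basic facts which set up $C$ and $D$,
and the existence of an invariant bilinear form.
Proposition \ref{prop:key} itself holds for any Virasoro vector and assumes no
rationality.

Several of the ideas have precedents.
Proposition \ref{prop:key} is a formal counterpart of the monodromy argument by
which Vafa \cite{V} and Anderson and Moore \cite{AM} constrained conformal weights.
Fractional powers are used to correct operator products in \cite{DL}, and two
commuting Virasoro algebras are given independent variables in \cite{HK,Mo}.
The way we move regularity from one variable to another resembles the proof of
Dong's lemma (cf.\ \cite{Li2}).
For holomorphic $V$, where $C^\perp=D$, the passage from \eqref{eq:cong} to (1) is
in \cite[Remark 5.13]{LY}.
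As far as we know, Proposition \ref{prop:key} and the resulting proof of
\eqref{eq:cong} are new.
In Section \ref{sec:sc}, which the main theorem does not depend on, we add the
known short proof of the simple current property.

\paragraph{Notation and Terminology}
We work over $\C$ and put $\N=\{0,1,2,\dots\}$.
The vacuum of a VOA $V=\oplus_m V_m$ is $\vac$, its conformal vector is $\omega$,
and $Y(a,z)=\sum_k a_{(k)}z^{-k-1}$.
For subspaces $A,B\subset V$, the span of all $a_{(k)}b$ with $a\in A$, $b\in B$ is
written $A\cdot B$.
A \emph{Virasoro vector} is an element $e\in V_2$ whose modes
$L^e(k)=e_{(k+1)}$ satisfy the Virasoro relations.

All codes are binary and linear, and $\la\cdot,\cdot\ra$ is the standard form on
$\Z_2^n$.
A code is \emph{doubly even} if its weights are multiples of $4$.
For a code $X\subset\Z_2^n$ and $\alpha\in\Z_2^n$, we put
$X_\alpha=\{\gamma\in X\mid\supp(\gamma)\subset\supp(\alpha)\}$ and
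$X^{\perp_\alpha}=(X^\perp)_\alpha$.
We call $H$ \emph{self-dual with respect to $\alpha$} if $H=H^{\perp_\alpha}$.
Such a code is self-orthogonal, hence even.
It therefore contains $\alpha$, and its support is all of $\supp(\alpha)$.

\section{Preliminaries on framed VOAs}

We collect here the standard facts on frames, and choose the vector to which the
main computation will be applied.

\subsection{Frames and structure codes}

\begin{definition}
  (\cite{DGH,M})
  A \emph{framed} VOA is a simple VOA $V$ with a decomposition
  $\omega=e^1+\cdots+e^n$, where the $e^i$ are Virasoro vectors with mutually
  commuting vertex operators and each $e^i$ generates $L(\hf,0)$.
  The subalgebra $F\simeq L(\hf,0)^{\otimes n}$ generated by the $e^i$ is the
  \emph{frame}.
  We write $L^i(k)=L^{e^i}(k)$.
\end{definition}

Let $V$ be framed.
By \cite{DMZ}, it is a direct sum of irreducible $F$-modules
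\[
  L(h_1,\dots,h_n)=L(\hf,h_1)\otimes\cdots\otimes L(\hf,h_n),
  \qquad h_i\in\{0,\hf,\tfrac1{16}\}.
\]
For $\alpha\in\Z_2^n$, let $V^\alpha$ be the sum of those submodules for which
$\{i\mid h_i=1/16\}=\supp(\alpha)$.
For $\gamma\in\Z_2^n$, let $V(\gamma)$ be the sum of those for which
$h_i=\gamma_i/2$ for all $i$.
The \emph{structure codes} of $V$ are
\[
  C=\{\gamma\mid V(\gamma)\ne0\},\qquad D=\{\alpha\mid V^\alpha\ne0\}.
\]
Thus $V=\oplus_{\alpha\in D}V^\alpha$ and $V^0=\oplus_{\gamma\in C}V(\gamma)$.
The operators $L^i(0)$ are simultaneously diagonalizable, and
\begin{equation}\label{eq:spec}
  \text{the eigenvalues of $L^i(0)$ lie in }
  \begin{cases}
    \alpha_i/16+\hf\N & \text{on } V^\alpha,\\
    \gamma_i/2+\N & \text{on } V(\gamma).
  \end{cases}
\end{equation}
The next proposition comes from simplicity and the fusion rules of $L(\hf,0)$.

\begin{proposition}\label{prop:basic}
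  (\cite[Remark 2.2 and Proposition 2.5]{DGH})
  We have $V=\oplus_{m\geq0}V_m$ and $V_0=\C\vac$.
  The sets $C$ and $D$ are linear codes, and
  $V^\alpha\cdot V^\beta\subset V^{\alpha+\beta}$.
  The VOA $V^0$ is simple, and the $V^\alpha$, $\alpha\in D$, are inequivalent
  irreducible $V^0$-modules.
\end{proposition}

The following is also in \cite{DGH}.
We include the proof because it is part of the main theorem.

\begin{lemma}\label{lem:easy}
  For $\gamma\in C$ and $\alpha\in D$, we have $\wt(\gamma)\in2\Z$,
  $\wt(\alpha)\in8\Z$ and $\la\gamma,\alpha\ra=0$.
\end{lemma}

\pf
The first two claims follow from \eqref{eq:spec}, since $L(0)=\sum_iL^i(0)$ has
integral eigenvalues.
Let $W\simeq L(h_1,\dots,h_n)$ be an $F$-submodule of $V^\alpha$.
As $V$ is simple, $V(\gamma)\cdot W\ne0$ \cite[Proposition 11.9]{DL}.
By the fusion rules \cite{DMZ}, this space is a sum of copies of
$L(h_1',\dots,h_n')$, where $h_i'=\hf-h_i$ for
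$i\in\supp(\gamma)\setminus\supp(\alpha)$ and $h_i'=h_i$ otherwise.
Both $\sum h_i$ and $\sum h_i'$ are integers, so
$\wt(\gamma)-\wt(\alpha\cdot\gamma)$ is even.
Hence $\wt(\alpha\cdot\gamma)$ is even.
\qed

\subsection{The invariant bilinear form}

The operator $L(1)$ preserves $F$-submodules.
Since $V_0\subset F$ and $F_1=0$, it follows that $L(1)V_1=0$ and $L(1)e^i=0$.
A simple VOA with $V=\oplus_{m\ge0}V_m$, $V_0=\C\vac$ and $L(1)V_1=0$ has a
non-degenerate symmetric invariant bilinear form with $(\vac,\vac)=1$
\cite{FHL,Li1}.
Invariance gives
\begin{equation}\label{eq:inv}
  (a_{(k)}x,y)=(-1)^N(x,a_{(2N-2-k)}y)
  \qquad\text{if } a\in V_N \text{ and } L(1)a=0 .
\end{equation}

\begin{lemma}\label{lem:u}
  For every $\alpha\in D$, there are $N\in\N$ and a common eigenvector
  $u\in V^\alpha\cap V_N$ of $L^1(0),\dots,L^n(0)$ such that $u_{(2N-1)}u=\vac$.
\end{lemma}

\pf
Let $N$ be the lowest weight of $V^\alpha$, and let $U$ be a common eigenspace of
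the $L^i(0)$ in $V$ which meets $V^\alpha\cap V_N$ non-trivially.
The eigenvalues determine $\alpha$ and $N$, so $U\subset V^\alpha\cap V_N$ and
$L(1)U=0$.
Each $L^i(0)$ is self-adjoint by \eqref{eq:inv}.
Thus distinct common eigenspaces are orthogonal, and the form is non-degenerate
on $U$.
Choose $u\in U$ with $(u,u)=(-1)^N$.
Then $u_{(2N-1)}u\in V_0=\C\vac$, and
$(u_{(2N-1)}u,\vac)=(-1)^N(u,u)=1$ by \eqref{eq:inv}.
\qed

\section{Integrality of weights for a Virasoro vector}

In this section $V$ is any VOA with $V_m=0$ for $m<0$.
We fix a Virasoro vector $e\in V$ and put $S=L^e(0)$ and $T=L^e(-1)$.
Then $[S,T]=T$, and the commutator formula gives
\begin{equation}\label{eq:comm}
  [T,Y(a,z)]=Y(Ta,z),\qquad [S,Y(a,z)]=Y(Sa,z)+zY(Ta,z).
\end{equation}
Every expression involving the variable $t$ is read as a formal power series
in $t$.
In particular, $(1+t/z)^X=\sum_{j\geq0}\binom Xj t^jz^{-j}$ for a scalar or an
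operator $X$.

\begin{lemma}\label{lem:shift}
  If $Su=hu$, then $Y(\exp(tT)u,z)u=(1+t/z)^{S-2h}\,Y(u,z)u$.
\end{lemma}

\pf
We have $ST^ju=(h+j)T^ju$.
The second identity of \eqref{eq:comm}, with $a=T^ju$ and applied to $u$, reads
\[
  zY(T^{j+1}u,z)u=(S-2h-j)\,Y(T^ju,z)u .
\]
By induction, $\frac1{j!}Y(T^ju,z)u=z^{-j}\binom{S-2h}{j}Y(u,z)u$.
\qed
\medskip

The next lemma is a standard form of locality.

\begin{lemma}\label{lem:loc}
  Let $u\in V_N$ satisfy $u_{(2N-1)}u=\vac$, and put
  \[
    \Phi(z_1,z_2)=(z_1-z_2)^{2N}\,Y(u,z_1)Y(u,z_2).
  \]
  Then $\Phi(z_1,z_2)=\Phi(z_2,z_1)$.
  For every $v\in V$, we have
  $\Phi(z_1,z_2)v\in V[\![z_1,z_2]\!][z_1^{-1},z_2^{-1}]$ and $\Phi(z,z)v=v$.
\end{lemma}

\pf
For $k\geq2N$ the vector $u_{(k)}u$ has negative weight and vanishes, so $\Phi$ is
symmetric by locality.
The powers of $z_2$ in $\Phi(z_1,z_2)v$ are bounded below, and by symmetry so are
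those of $z_1$.
Finally, the iterate formula for $Y(u_{(2N-1)}u,z_2)=\id_V$ gives
\[
  v=\Res_{z_1}\bigl\{(z_1-z_2)^{-1}-(-z_2+z_1)^{-1}\bigr\}\Phi(z_1,z_2)v
   =\Phi(z_2,z_2)v,
\]
because the expression in braces is $\sum_{k\in\Z}z_1^{-k-1}z_2^k$.
\qed
\medskip

We come to the central step of the paper.

\begin{proposition}\label{prop:key}
  Let $u\in V_N$ satisfy $u_{(2N-1)}u=\vac$ and $Su=hu$.
  Assume that for each $m\in\N$, the vector $w_m=u_{(2N-1-m)}u\in V_m$ is a sum of
  eigenvectors of $S$ with eigenvalues in $\{0,1,\dots,m\}$.
  Then $4h\in\N$.
\end{proposition}

\pf
Define
\[
  A(z)=z^{2N}(1+t/z)^{2h}\,Y(\exp(tT)u,z).
\]
Since $z^{2N}Y(u,z)u=\sum_{m\geq0}w_mz^m$, Lemma \ref{lem:shift} gives
\[
  A(z)u=\sum_{m\geq0}z^m(1+t/z)^S\,w_m .
\]
On an eigenvector of $S$ with eigenvalue $k\in\{0,\dots,m\}$, the operator
$z^m(1+t/z)^S$ acts as the polynomial $z^{m-k}(z+t)^k$.
Therefore $A(z)u$ has no negative powers of $z$, and so
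\[
  B(z_1,z_2)=(z_1-z_2)^{2N}A(z_1)A(z_2)u
\]
has no negative powers of $z_2$.

By the first identity of \eqref{eq:comm}, we have
$Y(\exp(tT)u,z)=\exp(tT)Y(u,z)\exp(-tT)$.
Hence
\[
  B(z_1,z_2)=(z_1z_2)^{2N}(1+t/z_1)^{2h}(1+t/z_2)^{2h}
  \exp(tT)\,\Phi(z_1,z_2)\exp(-tT)u .
\]
By Lemma \ref{lem:loc}, this is symmetric in $z_1$ and $z_2$.
So $B$ has no negative powers of $z_1$ either, that is, $B\in V[\![z_1,z_2,t]\!]$.
Putting $z_1=z_2=z$ and using Lemma \ref{lem:loc} again, we obtain
\[
  z^{4N}(1+t/z)^{4h}\,u=B(z,z)\in V[\![z,t]\!].
\]
The coefficient of $t^{4N+1}$ on the left is $\binom{4h}{4N+1}z^{-1}u$, and
$u\neq0$.
Thus $\binom{4h}{4N+1}=0$, which means that $4h\in\{0,1,\dots,4N\}$.
\qed

\begin{remark}
  The factor $4$ is optimal.
  In the lattice VOA $V_{A_2}$ with simple roots $\lambda$ and $\rho$, take
  $e=\frac14\rho(-1)^2\vac$ and let $u$ be a suitable multiple of
  $e^\lambda+e^{-\lambda}$.
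  The vectors $w_m$ have lattice degrees $0$ and $\pm2\lambda$, so the hypotheses
  hold, and $h=1/4$.
\end{remark}

\section{Structure codes of framed VOAs}

We return to a framed VOA $V$ with structure codes $(C,D)$, and apply
Proposition \ref{prop:key} to partial sums of the frame.

\subsection{Duality conditions}

\begin{proposition}\label{prop:cong}
  If $\alpha\in D$ and $\xi\in C^\perp$, then $\wt(\alpha\cdot\xi)\in4\Z$.
\end{proposition}

\pf
Let $e=\sum_{i\in\supp(\xi)}e^i$, so that $S=\sum_{i\in\supp(\xi)}L^i(0)$.
Take $u\in V^\alpha\cap V_N$ as in Lemma \ref{lem:u}.
By \eqref{eq:spec},
\[
  Su=hu\qquad\text{with}\qquad h\in\tfrac1{16}\wt(\alpha\cdot\xi)+\hf\Z .
\]
The vectors $w_m=u_{(2N-1-m)}u$ lie in
$V^0\cap V_m=\oplus_{\gamma\in C}(V(\gamma)\cap V_m)$.
On $V(\gamma)\cap V_m$ the operator $S$ is diagonalizable, with eigenvalues in
$\hf\wt(\gamma\cdot\xi)+\N$ by \eqref{eq:spec}.
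These are integers because $\xi\in C^\perp$.
They are at most $m$ because $L(0)-S$ is a sum of operators $L^i(0)$, whose
eigenvalues are non-negative.
Thus Proposition \ref{prop:key} applies and gives $4h\in\Z$.
As $4h\in\frac14\wt(\alpha\cdot\xi)+2\Z$, the claim follows.
\qed
\medskip

We also need a classical fact on codes, whose proof takes a few lines.

\begin{lemma}\label{lem:code}
  (cf.\ \cite{MST})
  If $k\in8\Z$, then every doubly even code $R\subset\Z_2^k$ lies in a doubly even
  self-dual code.
\end{lemma}

\pf
The identity $\wt(x+y)=\wt(x)+\wt(y)-2\wt(x\cdot y)$ shows that $R\subset R^\perp$,
and that the sum of two mutually orthogonal doubly even codes is doubly even.
Let $E\subset\Z_2^k$ be a direct sum of $k/8$ copies of the $[8,4,4]$ Hamming code,
so that $E$ is doubly even and $E=E^\perp$.
Then $H=R+(E\cap R^\perp)$ is doubly even.
Since $R\subset R^\perp$, we have
$H^\perp=R^\perp\cap(E+R)=(E\cap R^\perp)+R=H$.
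\qed
\medskip

The theorem of Lam and Yamauchi now follows.

\begin{theorem}\label{thm:main}
  The structure codes $(C,D)$ of any framed VOA have the following properties.
  \\
  (1) If $0\ne\alpha\in D$, then $C_\alpha$ has a doubly even subcode that is
  self-dual with respect to $\alpha$.
  \\
  (2) All weights in $C$ are even, all weights in $D$ are multiples of $8$, and
  $D\subset C\subset D^\perp$.
\end{theorem}

\pf
Let $0\neq\alpha\in D$ and put $R=\{\alpha\cdot\xi\mid\xi\in C^\perp\}$.
This is a linear code supported on $\supp(\alpha)$, and it is doubly even by
Proposition \ref{prop:cong}.
Since $\wt(\alpha)\in8\Z$ by Lemma \ref{lem:easy}, Lemma \ref{lem:code} provides a
doubly even code $H\supset R$ with $H=H^{\perp_\alpha}$.
For $\gamma\in H$ and $\xi\in C^\perp$, we have
$\la\gamma,\xi\ra=\la\gamma,\alpha\cdot\xi\ra=0$, because $\gamma$ is supported on
$\supp(\alpha)$ and $\alpha\cdot\xi\in H$.
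Hence $H\subset(C^\perp)^\perp=C$, so $H\subset C_\alpha$.
This proves (1).

As $\alpha\in H$, we also get $D\subset C$.
The rest of (2) is Lemma \ref{lem:easy}.
\qed

\begin{remark}
  Conversely, (1) implies Proposition \ref{prop:cong}.
  Indeed, if $H\subset C_\alpha$ is as in (1) and $\xi\in C^\perp$, then
  $\alpha\cdot\xi\in H^{\perp_\alpha}=H$.
\end{remark}

\subsection{Simple currents}\label{sec:sc}

A $V^0$-module $M$ is a \emph{simple current} if the fusion product $M\boxtimes X$
is irreducible for every irreducible $V^0$-module $X$.
In \cite{LY}, the next theorem is deduced from Theorem \ref{thm:main} and the
fusion rules of code VOAs.
We give instead the general argument for this situation, and claim no novelty
for it (cf.\ \cite{CKLR}, where the result is traced to Miyamoto).

\begin{theorem}
  (\cite[Theorem 5.6]{LY})
  Every $V^\alpha$, $\alpha\in D$, is a simple current $V^0$-module.
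  Thus $V$ is a $D$-graded simple current extension of $V^0$.
\end{theorem}

\pf
The VOA $V^0$ is framed, hence rational and regular
\cite[Theorem 2.12 and Corollary 2.13]{DGH}, and hence $C_2$-cofinite \cite{Li3}.
By \cite{H}, its modules form a semisimple tensor category under $\boxtimes$.
They are $F$-modules, so their weights are non-negative and any vector of weight
zero is killed by $L(-1)$.
Consequently $V^0$ is the only irreducible module having weight zero \cite{Li1}.
Under these conditions, the vertex operator of $V$ makes $V$ a commutative
associative algebra in this category, with unit $V^0$ \cite[Theorem 3.2]{HKL}.
We suppress the associativity and unit constraints.

Put $M=V^\alpha$, and let $\mu:M\boxtimes M\to V^0$ be the multiplication.
Its image contains $\vac$ by Lemma \ref{lem:u}, so $\mu$ is onto and has a right
inverse $s$.
Associativity says that $\mu\boxtimes\id_M=\id_M\boxtimes\mu$.
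Using this twice, we get
\[
  \mu\boxtimes\id_{M\boxtimes M}
  =\id_M\boxtimes\mu\boxtimes\id_M
  =\id_{M\boxtimes M}\boxtimes\mu .
\]
Precomposing with $s\boxtimes\id_{M\boxtimes M}$ yields
$\id_{M\boxtimes M}=s\boxtimes\mu=s\circ\mu$.
Hence $M\boxtimes M\simeq V^0$.
The functor $M\boxtimes-$ is therefore an equivalence, and it preserves
irreducibility.
The last assertion follows from Proposition \ref{prop:basic}.
\qed

\begin{thebibliography}{CKLR}

\bibitem[AM]{AM}
G. Anderson and G. Moore, Rationality in conformal field theory,
\emph{Comm. Math. Phys.} \textbf{117} (1988), 441--450.

\bibitem[CKLR]{CKLR}
T. Creutzig, S. Kanade, A. R. Linshaw and D. Ridout,
Schur--Weyl duality for Heisenberg cosets,
\emph{Transform. Groups} \textbf{24} (2019), 301--354; arXiv:1611.00305.

\bibitem[DGH]{DGH}
C. Dong, R. L. Griess Jr. and G. H\"ohn,
Framed vertex operator algebras, codes and the moonshine module,
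\emph{Comm. Math. Phys.} \textbf{193} (1998), 407--448; arXiv:q-alg/9707008.

\bibitem[DL]{DL}
C. Dong and J. Lepowsky,
\emph{Generalized Vertex Algebras and Relative Vertex Operators},
Progr. Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem[DMZ]{DMZ}
C. Dong, G. Mason and Y. Zhu,
Discrete series of the Virasoro algebra and the moonshine module,
\emph{Proc. Sympos. Pure Math.} \textbf{56}, Part 2 (1994), 295--316.

\bibitem[FHL]{FHL}
I. B. Frenkel, Y.-Z. Huang and J. Lepowsky,
On axiomatic approaches to vertex operator algebras and modules,
\emph{Mem. Amer. Math. Soc.} \textbf{104} (1993), no.~494.

\bibitem[FLM]{FLM}
I. B. Frenkel, J. Lepowsky and A. Meurman,
\emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[H]{H}
Y.-Z. Huang, Differential equations and intertwining operators,
\emph{Commun. Contemp. Math.} \textbf{7} (2005), 375--400.

\bibitem[HKL]{HKL}
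Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky,
Braided tensor categories and extensions of vertex operator algebras,
\emph{Comm. Math. Phys.} \textbf{337} (2015), 1143--1159; arXiv:1406.3420.

\bibitem[HK]{HK}
Y.-Z. Huang and L. Kong, Full field algebras,
\emph{Comm. Math. Phys.} \textbf{272} (2007), 345--396.

\bibitem[LS]{LS}
C. H. Lam and H. Shimakura,
Quadratic spaces and holomorphic framed vertex operator algebras of central
charge 24, arXiv:1010.5303.

\bibitem[LY]{LY}
C. H. Lam and H. Yamauchi,
On the structure of framed vertex operator algebras and their pointwise frame
stabilizers, \emph{Comm. Math. Phys.} \textbf{277} (2008), 237--285;
arXiv:math/0605176.

\bibitem[Li1]{Li1}
H. Li, Symmetric invariant bilinear forms on vertex operator algebras,
\emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[Li2]{Li2}
H. Li, Local systems of vertex operators, vertex superalgebras and modules,
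\emph{J. Pure Appl. Algebra} \textbf{109} (1996), 143--195.

\bibitem[Li3]{Li3}
H. Li, Some finiteness properties of regular vertex operator algebras,
\emph{J. Algebra} \textbf{212} (1999), 495--514.

\bibitem[MST]{MST}
F. J. MacWilliams, N. J. A. Sloane and J. G. Thompson,
Good self dual codes exist, \emph{Discrete Math.} \textbf{3} (1972), 153--162.

\bibitem[Mc]{Mc}
R. McRae,
On the tensor structure of modules for compact orbifold vertex operator algebras,
arXiv:1810.00747.

\bibitem[M]{M}
M. Miyamoto,
A new construction of the moonshine vertex operator algebra over the real number
field, \emph{Ann. of Math.} \textbf{159} (2004), 535--596.

\bibitem[Mo]{Mo}
Y. Moriwaki, Code conformal field theory and framed algebra, arXiv:2104.10094.

\bibitem[V]{V}
C. Vafa, Toward classification of conformal theories,
\emph{Phys. Lett. B} \textbf{206} (1988), 421--426.

\end{thebibliography}

\end{document}
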